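\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\St}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\Or}{\mathcal O}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp threshold for stability of gaseous stars]
{The sharp energy threshold for nonlinear stability of non-rotating gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wang and Zhu showed that a linearly stable non-rotating star of the
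Euler-Poisson system, away from critical points of the mass, is orbitally stable
under sufficiently small perturbations. Under the same hypotheses on the pressure
and the star, we determine how much energy the perturbation may carry. The
threshold is the least energy of an equilibrium adjacent to the star in the order
of mass concentration. Below it, every weak solution starting in the potential
well of the star stays there and obeys a stability estimate, with no symmetry or
smallness assumed. Arbitrarily little above it, solutions escape. When the
pressure exponent at vacuum is at least $4/3$, the threshold is a signed area
read off the mass-radius curve.
\end{abstract}
\maketitle

\section{Introduction}

A barotropic gas moving in its own gravitational field obeys the compressible
Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\dv(\rho v)=0,\\
\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla P(\rho)=\rho\nabla\phi_\rho,\\
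\phi_\rho=|x|^{-1}*\rho,
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $v$ on $\R^3$. The gravitational
potential is $-\phi_\rho$. Our hypotheses on the pressure are those of
\cite{LWZ}:
\begin{equation}\label{P}
\begin{gathered}
P\in C^1(0,\infty),\qquad P'>0,\qquad \gamma_0,\gamma_1\in(6/5,2),\\
\lim_{s\to0^+}s^{1-\gamma_0}P'(s)=K_0>0,\qquad
\lim_{s\to\infty}s^{1-\gamma_1}P'(s)=K_1>0 .
\end{gathered}
\end{equation}
We normalize $P(0)=0$. Let $\Phi''(s)=P'(s)/s$ with $\Phi(0)=\Phi'(0)=0$, and let
$g=(\Phi')^{-1}$, extended by zero to negative arguments. The total energy is
$E=\K+U$, where
\[
\K=\frac12\int\rho|v|^2dx,\qquad U(\rho)=\int\Phi(\rho)\,dx-D(\rho),\qquad
D(\rho)=\frac1{8\pi}\int|\nabla\phi_\rho|^2dx .
\]
Densities are given the topology of the Hilbert norm $\|\rho\|=D(\rho)^{1/2}$.

The radial equilibrium with center density $\mu$ is $\rho_\mu=g(u_\mu)$, where
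$u_\mu$ is the regular radial solution of $-\Delta u=4\pi g(u)$ with
$u(0)=\Phi'(\mu)$. For $\mu$ in an interval $(0,\mu_{\max})$ it has finite radius
$R(\mu)$ and mass $M(\mu)$, both of class $C^1$, and $\mu_{\max}=\infty$ if
$\gamma_0\ge4/3$; see \cite{LZ}. For an equilibrium $\bar\rho$ of finite radius
$R$, put
\[
Z=\Big\{\sigma\in L^2_{\Phi''(\bar\rho)}(B_R):\int\sigma\,dx=0\Big\},\qquad
\langle L\sigma,\sigma\rangle=\int_{B_R}\Phi''(\bar\rho)\sigma^2dx-2D(\sigma).
\]
We use the following part of the linear theory of Lin and Zeng \cite{LZ}. The last
assertion is proved in \cite[Section 4]{LWZ}.

\medskip\noindent{\bf Theorem A.} {\it The number $n^u(\mu)$ of unstable modes of
$\rho_\mu$ is the negative index of $L$ on $Z$, and also on the radial functions in
$Z$. It changes only at extrema of $M(\mu)$, and vanishes for small $\mu$ if
$\gamma_0>4/3$. If $n^u(\mu)=0$ and $M'(\mu)\ne0$, the null space of $L$ on $Z$ is
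spanned by $\partial_{x_i}\rho_\mu$, $i=1,2,3$.}\medskip

Nonlinear stability of global energy minimizers was proved by Rein \cite{Rein} and
by Luo and Smoller \cite{LS}. Lin, Wang and Zhu \cite{LWZ} treated all stars with
$n^u(\mu)=0$ and $M'(\mu)\ne0$. Their distance is
\begin{equation}\label{dist}
\begin{gathered}
d((\rho,v),(\rho_\mu,0))=\K+e(\rho)+D\big(\rho\chi_{B_{R(\mu)}}-\rho_\mu\big),\\
e(\rho)=\int\big(\Phi(\rho)-\Phi(\rho_\mu)-u_\mu(\rho-\rho_\mu)\big)dx\ge0 .
\end{gathered}
\end{equation}
We write $\Or$ for the set of translates of $\rho_\mu$, and $d_\Or(\rho,v)$ for the
infimum of $d$ over them.

\medskip\noindent{\bf Theorem B \cite{LWZ}.} {\it Let $n^u(\mu)=0$, $M'(\mu)\ne0$
and $1<q<2$. Each $\ep>0$ admits a $\delta>0$ with the following property. A global
weak solution whose distance to the star is continuous in time, and whose data
satisfy $d_\Or+|\int\rho-M(\mu)|^q<\delta$, has $d_\Or<\ep$ at all times.}\medskip

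A star covered by Theorem B may be only metastable. For example, when
$\gamma_1<4/3$ the energy is unbounded below at every mass. Theorem B gives no
information on the size of the perturbations that such a star withstands. We find
the exact threshold in terms of the energy.

From now on, \eqref{P} holds, $n^u(\mu)=0$, $M'(\mu)\neq0$, and $M=M(\mu)$. Let
\[
\X=\Big\{\rho\ge0:\ 0<\int\rho\,dx\le M,\ \int\Phi(\rho)\,dx<\infty\Big\}.
\]
For radial densities put $m_\rho(r)=\int_{B_r}\rho\,dx$. We write $\rho\preceq\tau$
if $m_\rho\le m_\tau$, and $\rho\prec\tau$ if in addition $\rho\ne\tau$. Let $\St$
consist of the radial equilibria of finite radius and mass $M$, together with those
of infinite radius and mass at most $M$. The second kind can occur only if
$\gamma_0<4/3$.

An element $\bar\rho\in\St$ is a \emph{neighbor} of $\rho_\mu$ if
$\rho_\mu\prec\bar\rho$ or $\bar\rho\prec\rho_\mu$, and no element of $\St$ lies
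strictly between the two. Set
\begin{equation}\label{Estar}
E_*=\inf\{U(\bar\rho):\bar\rho\text{ is a neighbor of }\rho_\mu\},\qquad
\delta_*=E_*-U(\rho_\mu),
\end{equation}
with $\inf\emptyset=\infty$. The \emph{well} $\W$ is the connected component of
$\{\rho\in\X:U(\rho)<E_*\}$ containing $\rho_\mu$.

The well also has a constructive description. Let $T\rho=g(\phi_\rho-\lambda)$,
where $\lambda\ge0$ is the least number for which this density has mass at most
$M$. Let $S\rho=(T\rho)^*$ be its symmetric decreasing rearrangement. The
\emph{basin} of the star is
\[
\B=\{\rho\in\X:\ S^n\rho\to\rho_\mu\text{ as }n\to\infty\}.
\]
If $\gamma_1=4/3$, we denote by $M_{\rm Ch}=(9K_1/(4C_*))^{3/2}$ the Chandrasekhar
mass, where $C_*$ is the best constant in
$D(\rho)\le C_*(\int\rho)^{2/3}\int\rho^{4/3}$.

Our first result is stability up to the level $E_*$, for perturbations without
symmetry.

\begin{theorem}\label{main}
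We have $\delta_*>0$ and $\W=\{\rho\in\B:U(\rho)<E_*\}$. The infimum in
\eqref{Estar} is attained whenever there is a neighbor. Let $(\rho,v)$ be a weak
solution of \eqref{EP}, in the sense of Definition \ref{weak}, with
\begin{equation}\label{data}
\rho(0)\in\W,\qquad E(0)<E_* .
\end{equation}
Then $\rho(t)\in\W$ throughout its interval of existence, and for a.e.\ $t$
\begin{equation}\label{est}
d_\Or(\rho(t),v(t))\le C\big(E(0)-U(\rho_\mu)\big),
\end{equation}
where $C$ depends only on $P$ and $\mu$. In the single case $\gamma_1=4/3$,
$M=M_{\rm Ch}$, the left side is to be replaced by $\min\{d_\Or,1\}$.

In particular, all data of mass $M$ with $d_\Or(\rho(0),v(0))<\delta_*$ satisfy
\eqref{data}. For them the right side of \eqref{est} is at most
$Cd_\Or(\rho(0),v(0))$.
\end{theorem}

The second result shows that the level $E_*$ cannot be raised. We call an
equilibrium \emph{linearly unstable} if it has finite radius and
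$\langle L\sigma,\sigma\rangle<0$ for some radial $\sigma\in Z$.

\begin{theorem}\label{sharp}
Let $\bar\rho$ be a neighbor with $U(\bar\rho)=E_*$, and let $\eta>0$ be small.

{\rm(i)} There is a weak solution with $\rho(0)\in\W$ and $E(t)=E(0)=E_*+\eta$ for
a.e.\ $t$, such that $\rho(t_1)\notin\overline\B$ at some time $t_1$. Its mass is
$M$ if $\bar\rho$ has finite radius. If $\bar\rho$ is linearly unstable, it can be
chosen so that $\rho(t_1)$ lies in a component of $\{U<E_*\}$ other than $\W$.

{\rm(ii)} Let $\bar\rho$ be linearly unstable. There are $\kappa,C>0$ independent of
$\eta$, and radial data of mass $M$ with Lipschitz velocity, $\rho(0)\in\W$ and
$E(0)<E_*+\eta$, with the following property. Every weak solution with these data,
radial or not, which exists up to time $C|\log\eta|$ satisfies at some earlier time
\[
U(\rho(t))\le E_*-\kappa,\qquad \dist(\rho(t),\W)\ge\sqrt\kappa .
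\]
\end{theorem}

The turning point principle of \cite{LZ} says that the mass-radius curve determines
linear stability. Our third result is that it determines $\delta_*$ as well. Let
$\lambda(\nu)=M(\nu)/R(\nu)$. We will see that the chord
\[
\big(\lambda(\nu)-\lambda(\nu'),\ M(\nu')-M(\nu)\big),\qquad \nu<\nu',
\]
never vanishes and that $M'(\mu)>0$. Let $\Theta(\nu,\nu')$ be the continuous
argument of this vector for which $\Theta(\mu,\nu')\in(0,\pi)$ when $\nu'$ is
slightly larger than $\mu$.

\begin{theorem}\label{curve}
Let $\gamma_0\ge4/3$, so that $\St=\{\rho_\nu:M(\nu)=M(\mu)\}$.

{\rm(i)} Two stars of equal mass with $\nu<\nu'$ are comparable if and only if
$\Theta(\nu,\nu')=\pi$, and then $\rho_\nu\prec\rho_{\nu'}$. Moreover, $\delta_*$ is
the minimum over the neighbors $\rho_\nu$ of
\[
\mathcal A(\nu)=\int_\mu^\nu\big(M(s)-M(\mu)\big)\lambda'(s)\,ds .
\]
A minimizing neighbor with $M'(\nu)\ne0$ has exactly one unstable mode.

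{\rm(ii)} Suppose that $\mu<\mu_+$ are the two smallest solutions of
$M(\nu)=M(\mu)$, and that no further solution has $R(\mu_+)<R(\nu)<R(\mu)$. Then
$\delta_*=\mathcal A(\mu_+)$. This is the area in the $(M,M/R)$-plane between the
arc $\mu\le\nu\le\mu_+$ and its chord.

{\rm(iii)} Suppose that $\gamma_0>4/3$, $M'>0$ on $(0,\mu_c)$, and $M'<0$ just to the
right of $\mu_c$. Then {\rm(ii)} applies to all $\mu<\mu_c$ near $\mu_c$. If
$M(\mu_c)-M(\nu)\sim\beta(\nu-\mu_c)^2$ with $\beta>0$, then $\lambda'(\mu_c)>0$ and
\[
\delta_*\sim\frac{4\lambda'(\mu_c)}{3\sqrt\beta}\big(M(\mu_c)-M(\mu)\big)^{3/2}
\qquad\text{as }\mu\uparrow\mu_c .
\]
\end{theorem}

\begin{remark}
(1) White dwarfs (see \cite{LY,LZ}) and polytropes with $4/3<\gamma<2$ have no
neighbors. For them $\W=\X$, and \eqref{est} holds for all finite-energy data of
mass at most $M$.

(2) Theorem \ref{main} uses only the continuity equation and the energy
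inequality, so it applies also to viscous or damped flows. Like Theorem B, it does
not assert that global weak solutions exist. For existence in spherical symmetry
see \cite{CHWY,CHLWW,LWZ}.

(3) What we prove optimal is the energy level in \eqref{data}. The escaping
solutions start in $\W$ near $\bar\rho$. We do not decide whether escape is
possible from data with $d_\Or$ only slightly larger than $\delta_*$, nor what
happens after the escape.
\end{remark}

The proofs rest on the map $T$, a fixed-mass version of the self-consistent field
iteration of Ostriker and Mark \cite{OM}. It decreases $U$, and on radial densities
it preserves the order $\preceq$. Since $S\rho$ depends only on the gravitational
field, which is continuous in time, a weak solution can leave $\B$ only through
$\partial\B$. The main step is to show that $\inf_{\partial\B}U=E_*$. Rearrangement
reduces this to radial paths. A radial path is then split into a part more
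concentrated than the star and a part less concentrated, and $U$ is additive under
this splitting. Hence the cheapest exit is comparable with the star, and iterating
$T$ carries it to a neighbor.

We now compare with earlier work. The closest results are Theorem B and the recent
local theorem of Wang \cite{Wang} for rotating stars. Wang already dispenses with
continuity of the distance by proving continuity of the field, following Lemou,
M\'ehats and Rapha\"el \cite{LMR}, and obtains local coercivity by compactness.
Section 2 follows these ideas and the duality argument of \cite{LWZ}, and is
preparatory. Potential wells go back to Payne and Sattinger \cite{PS}. For
\eqref{EP}, Cheng, Cheng and Lin \cite{CCL} found invariant sets bounded by the
Lane-Emden stars for polytropes with $6/5<\gamma<4/3$, where there is no stable
star. Our use of order intervals is in the spirit of Dancer and Hess \cite{DH}.

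Instability for regular radial solutions is proved by Jang \cite{Jang} and by Lin
and Wu \cite{LW}. Theorem \ref{sharp}(ii) uses an invariant cone, as in
\cite{LW,NS}, and Theorem \ref{sharp}(i) uses convex integration \cite{DS,DFM}. In
physics it has long been expected that an unstable star marks the barrier around a
stable one \cite{HTWW}. Chavanis \cite{Ch} computed such barriers near the turning
points of isothermal spheres, and \cite{HRM} studies migration between
relativistic twin stars numerically.

Section 2 contains the local estimates. In Section 3 we study the maps $T$ and $S$,
and in Section 4 we compute the least energy on $\partial\B$. Theorems \ref{main},
\ref{sharp} and \ref{curve} are proved in Sections 5, 6 and 7.

\section{The energy and distance functionals}

Put $n_i=1/(\gamma_i-1)\in(1,5)$. By \eqref{P}, $g\in C^1(\R)$, with
$g(s)\asymp s^{n_0}$ and $g'(s)\asymp s^{n_0-1}$ as $s\to0^+$. The same holds with
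$n_1$ as $s\to\infty$. Also $P(s)\asymp sP'(s)\asymp\Phi(s)$ and
$s^{\gamma_1}\le C(s+\Phi(s))$. Recall that $\|\rho\|\le C\|\rho\|_{L^{6/5}}$. Since
$\Phi$ is convex and $D$ is quadratic, $U$ is lower semicontinuous and
\begin{equation}\label{seg}
U((1-s)\rho+s\tau)\le(1-s)U(\rho)+sU(\tau)+s(1-s)D(\rho-\tau),\qquad 0\le s\le1 .
\end{equation}

\begin{definition}\label{weak}
Consider data with finite mass, kinetic energy and internal energy. A \emph{weak
solution} on a time interval starting at $0$ is a distributional solution of
\eqref{EP} with these data such that $\rho\ge0$, the quantity
$\K+\int\Phi(\rho)+D(\rho)$ is essentially bounded on compact time intervals, and
$E(t)\le E(0)$ for a.e.\ $t$. The force $\rho\nabla\phi_\rho$ is read as
$-\frac1{4\pi}\dv(\nabla\phi_\rho\otimes\nabla\phi_\rho-\frac12|\nabla\phi_\rho|^2I)$,
which is defined for every state of finite energy.
\end{definition}

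\begin{lemma}\label{time}
A weak solution conserves mass. After a change on a null set of times,
$t\mapsto\rho(t)$ is continuous for $\|\cdot\|$, and $U(\rho(t))\le E(0)$ for every $t$.
\end{lemma}

\begin{proof}
For a cutoff $\chi_r=\chi(\cdot/r)$, the continuity equation gives
$|\frac d{dt}\int\rho\chi_r^2|\le Cr^{-1}(\K\int\rho\chi_r^2)^{1/2}$. Integrating and
letting $r\to\infty$ proves conservation of mass. Thus $\rho v$ is bounded in $L^1$
and $\rho$ in $L^{\gamma_1}$, locally in time.

Let $f\in C_c^\infty$ with $\|\nabla f\|_{L^2}=1$, and let $f_h$ be its mollification
at scale $h$. Then $\|\nabla f_h\|_{L^\infty}\le Ch^{-3/2}$,
$\|f-f_h\|_{L^2}\le Ch$ and $\|f-f_h\|_{L^6}\le C$. By interpolation,
\[
\Big|\int(\rho(t)-\rho(t'))f\,dx\Big|\le C|t-t'|h^{-3/2}+Ch^{5/2-3/\gamma_1}.
\]
The last exponent is positive, so $\rho$ is H\"older continuous for $\|\cdot\|$. The
bound on $U$ follows by lower semicontinuity.
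\end{proof}

Let $\bar\rho=g(\bar u)\in\St$ have finite radius $R$. Then
$\bar u=\phi_{\bar\rho}-\bar\lambda$ with $\bar\lambda=M/R$. Put $k=g'(\bar u)$, which
equals $1/\Phi''(\bar\rho)$ in $B_R$ and vanishes outside. Define $e$ as in
\eqref{dist}, with $\bar\rho,\bar u$ in place of $\rho_\mu,u_\mu$. Expanding $D$ gives
\begin{equation}\label{rel}
U(\rho)-U(\bar\rho)=e(\rho)-D(\rho-\bar\rho)+\bar\lambda\Big(M-\int\rho\,dx\Big).
\end{equation}

\begin{lemma}\label{blow}
{\rm(i)} If $e(\rho)\le1$, then
$\|\rho-\bar\rho\|_{L^1}+\|\rho-\bar\rho\|_{L^{6/5}}\le Ce(\rho)^{1/2}$.

{\rm(ii)} Let $\ep_n\to0^+$ and $e(\rho_n)\le C\ep_n^2$. Along a subsequence,
$\sigma_n=(\rho_n-\bar\rho)/\ep_n$ converges for $\|\cdot\|$ and weakly in $L^1$ to
some $\sigma\in L^2_{1/k}(B_R)$, and
\[
\liminf\ep_n^{-2}\big(e(\rho_n)-D(\rho_n-\bar\rho)\big)\ge\tfrac12\langle L\sigma,\sigma\rangle .
\]
\end{lemma}

\begin{proof}
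The Legendre transform of $\Phi$ is $\Psi(s)=\int_0^sg$. Young's inequality gives
\begin{equation}\label{young}
\int(\rho-\bar\rho)f\le e(\rho)+\int\Gamma(f),\qquad
\Gamma(f)=\Psi(\bar u+f)-\Psi(\bar u)-\bar\rho f .
\end{equation}
Outside $B_{2R}$ we have $\bar u\le-\bar\lambda/2$, so $\Gamma(f)=0$ there if
$|f|\le\bar\lambda/2$. Since $g'(s)\le C(1+s^4)$, it follows that
\begin{equation}\label{Gamma}
0\le\Gamma(f)\le C\big(\chi_{B_{2R}}f^2+f^6\big).
\end{equation}
Taking the supremum in \eqref{young} over $f$ with $L^\infty$ norm, or $L^6$ norm,
at most $\frac12\bar\lambda e(\rho)^{1/2}$ proves (i).

For (ii), let $\sigma$ be a weak limit of $\sigma_n$ in $L^{6/5}$. As $\Psi\in C^2$,
we obtain from \eqref{young} applied to $\ep_nf$ that
\[
\int\sigma_nf\le\ep_n^{-2}e(\rho_n)+\frac12\int kf^2+o(1),
\]
uniformly for $f$ in bounded subsets of $L^\infty$. The choice
$f=A\chi_{B_R^c}\operatorname{sgn}\sigma_n$, with $A$ arbitrarily large, shows that
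$\int_{B_R^c}|\sigma_n|\to0$. Hence $\sigma_n\rightharpoonup\sigma$ in $L^1$. Passing to
the limit and maximizing over $f$ gives
$\frac12\int\sigma^2/k\le\liminf\ep_n^{-2}e(\rho_n)$.

Finally, $f_n=\phi_{\sigma_n-\sigma}$ tends to zero weakly in $\dot H^1$, hence
strongly in $L^2(B_{2R})$. By \eqref{young} and \eqref{Gamma} with $f=A\ep_nf_n$, we
have $\limsup\int\sigma_nf_n\le C/A$ for every $A>0$. Therefore
$2D(\sigma_n-\sigma)=\int(\sigma_n-\sigma)f_n\to0$.
\end{proof}

We apply this first to $\bar\rho=\rho_\mu$.

\begin{lemma}\label{local}
There are $\delta_0,c,C>0$ with the following property. Let $\rho$ be a density of
finite mass and internal energy with $\|\rho-\rho_\mu\|\le\delta_0$. Suppose that
$\rho$ is radial, or that $\rho_\mu$ is a point of $\Or$ nearest to $\rho$. Then
\begin{equation}\label{loc1}
c\,e(\rho)\le e(\rho)-D(\rho-\rho_\mu)+C\Big(\int\rho\,dx-M\Big)^2 .
\end{equation}
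If in addition $\rho\in\X$, then
\begin{equation}\label{loc2}
U(\rho)-U(\rho_\mu)\ge c\,\big(e(\rho)+\|\rho-\rho_\mu\|^2\big).
\end{equation}
\end{lemma}

A nearest point exists whenever $\dist(\rho,\Or)<\|\rho_\mu\|$, because distant
translates of $\rho_\mu$ tend weakly to zero.

\begin{proof}
In both cases $\rho-\rho_\mu$ is orthogonal to each $\partial_{x_i}\rho_\mu$ for
$\|\cdot\|$. If \eqref{loc1} fails, there are such $\rho_n$ with
$\ep_n=\|\rho_n-\rho_\mu\|\to0$ and
\[
(1-1/n)\,e(\rho_n)+n\Big(\int\rho_n\,dx-M\Big)^2<\ep_n^2 .
\]
Lemma \ref{blow} yields $\sigma\in Z$, orthogonal to each $\partial_{x_i}\rho_\mu$,
with $\|\sigma\|=1$ and $\langle L\sigma,\sigma\rangle\le0$. This contradicts Theorem A.

Now let $h=M-\int\rho\ge0$. If $Ch\le\bar\lambda$, then \eqref{rel} and \eqref{loc1}
give $U(\rho)-U(\rho_\mu)\ge ce(\rho)$. Otherwise $\bar\lambda h\ge\delta_0^2$ for
small $\delta_0$, and \eqref{rel} alone gives the same. By Lemma \ref{blow}(i),
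$\|\rho-\rho_\mu\|^2\le Ce(\rho)$.
\end{proof}

\section{The self-consistent field map and its monotonicity}

For $0\le\phi\in L^6$, the integral $\int g(\phi-\lambda)$ is finite, continuous and
nonincreasing in $\lambda>0$, and tends to zero as $\lambda\to\infty$. Put
\[
\lambda[\phi]=\inf\Big\{\lambda>0:\int g(\phi-\lambda)\,dx\le M\Big\},\qquad
G(\phi)=g(\phi-\lambda[\phi]).
\]
The mass of $G(\phi)$ is at most $M$, and equals $M$ if $\lambda[\phi]>0$. The number
$\lambda[\phi]$ is monotone in $\phi$ and $1$-Lipschitz for the uniform norm. For
$\tau=G(\phi)$ we have $\tau^{6/5}\le C(\tau+\phi^6)$ and $\Phi(\tau)\le\tau\phi$, so
$\int\Phi(\tau)$ is bounded in terms of $\|\phi\|_{L^6}$. Since $\tau$ minimizes
$\Phi(s)-(\phi-\lambda[\phi])s$ pointwise, it is the unique minimizer of
\begin{equation}\label{lin}
\tau\longmapsto\int\big(\Phi(\tau)-\phi\tau\big)dx\qquad\text{on }\X\cup\{0\}.
\end{equation}

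By definition $T\rho=G(\phi_\rho)$ and $S\rho=G(\phi_\rho^*)$. Both map $\X$ to
itself. For radial $\rho$,
\begin{equation}\label{radial}
\phi_\rho(r)=\int_r^\infty\frac{m_\rho(s)}{s^2}\,ds\le\frac Mr,\qquad
D(\rho)=\frac12\int_0^\infty\frac{m_\rho(r)^2}{r^2}\,dr ,
\end{equation}
and so $S\rho=T\rho$. If $\rho\in\X$, then $\phi_\rho\ge c/|x|$ at infinity. Hence
$\lambda[\phi_\rho]=0$ is possible only if $n_0>3$, that is, $\gamma_0<4/3$.

\begin{lemma}\label{map}
{\rm(i)} We have $U\le U(\rho)$ on the segment from $\rho$ to $T\rho$, and
\begin{equation}\label{dec}
U(S\rho)\le U(T\rho)\le U(\rho)-D(T\rho-\rho).
\end{equation}

{\rm(ii)} The map $S:\X\cup\{0\}\to L^{6/5}$ is continuous, and so is $U\circ S$. The
image of a bounded set is relatively compact in $\X\cup\{0\}$.

{\rm(iii)} For all large $j$, the map $S^j:\X\cup\{0\}\to L^\infty$ is continuous.

{\rm(iv)} The fixed points of $S$ in $\X$ are the elements of $\St$. A bounded orbit
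$S^n\rho$ has limit points. Each belongs to $\St\cup\{0\}$ and has energy at most
$U(\rho)$.
\end{lemma}

\begin{proof}
(i) For every $\tau$,
\[
U(\tau)=\int\big(\Phi(\tau)-\phi_\rho\tau\big)dx+D(\rho)-D(\tau-\rho).
\]
The integral is convex in $\tau$ and least at $T\rho$. This gives all assertions
except $U(S\rho)\le U(T\rho)$, which is the Riesz rearrangement inequality.

(ii) On a bounded set, the functions $S\rho$ are radial, nonincreasing and bounded
in $L^1\cap L^{\gamma_1}$. They are dominated by
$C\min\{r^{-3/\gamma_1},r^{-3}\}\in L^{6/5}$, so Helly's theorem gives compactness. If
$\rho_n\to\rho$, then $\phi_{\rho_n}^*\to\phi_\rho^*$ in $L^6$. Compare $S\rho_n$ with
$S\rho$ in \eqref{lin} with $\phi=\phi_{\rho_n}^*$, and use Fatou's lemma. Every
limit of $S\rho_n$ is then a minimizer for $\phi_\rho^*$, hence equals $S\rho$, and
$\int\Phi(S\rho_n)\to\int\Phi(S\rho)$.

(iii) Suppose that $\tau\in\X$ is bounded in $L^p$, $6/5\le p<3/2$. The
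Hardy-Littlewood-Sobolev inequality and the mass bound show that $S\tau$ is bounded
in $L^{\tilde p}$, where $1/\tilde p=n_1(1/p-2/3)$. Here
$1/p-1/\tilde p\ge(5-n_1)/6$. After finitely many steps the potential, and then the
density, is bounded in $L^\infty$. By (ii) and interpolation, these iterates depend
continuously on $\rho$ in $L^{6/5}\cap L^2$. Their potentials, and hence the next
iterates, depend continuously on $\rho$ in $L^\infty$.

(iv) A fixed point is radial and bounded, and $u=\phi_\rho-\lambda[\phi_\rho]$ solves
$-\Delta u=4\pi g(u)$. It has finite radius and mass $M$ if $\lambda[\phi_\rho]>0$, and
infinite radius otherwise. Conversely, an element of $\St$ equals
$g(\phi_\rho-\lambda)$ with $\lambda=M/R$ or $\lambda=0$, and is fixed. On a bounded
orbit $U$ is bounded below, so $\|S^{n+1}\rho-S^n\rho\|\to0$ by \eqref{dec}. The rest
follows from (ii).
\end{proof}

\begin{lemma}\label{order}
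Let $\rho\preceq\tau$ be radial elements of $\X$.

{\rm(i)} $T\rho\preceq T\tau$.

{\rm(ii)} Suppose that $\rho\ne\tau$ and that one of them is in $\St$. Then, for some
$j$, we have $S^j\rho'\preceq S^j\tau'$ for all $\rho',\tau'\in\X$ close enough to
$\rho,\tau$. If both are in $\St$, then $m_\rho(r)<m_\tau(r)$ at every $r>0$ where
$\rho(r)+\tau(r)>0$.
\end{lemma}

\begin{proof}
Write $u_\rho=\phi_\rho-\lambda[\phi_\rho]$, $w=u_\tau-u_\rho$ and
$q=m_{T\tau}-m_{T\rho}$. By \eqref{radial}, $w$ is nonincreasing and
$\lambda[\phi_\tau]\ge\lambda[\phi_\rho]$. Thus $q$ is first nondecreasing and then
nonincreasing. If $\lambda[\phi_\tau]>0$, then $q(\infty)=M-\int T\rho\ge0$. If
$\lambda[\phi_\tau]=0$, then $w\ge0$ and $q$ is nondecreasing. This proves (i).

Under the hypotheses of (ii), $T\rho\ne T\tau$. Otherwise both would equal the given
element $\bar\rho$ of $\St$. Then $w=0$, and so $m_\rho=m_\tau$, on the support of
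$\bar\rho$. If this support is bounded, both masses equal $M$ on its boundary. In
either case $\rho=\tau$, a contradiction. We may therefore replace $\rho,\tau$ by
high iterates. By Lemma \ref{map}(iii), it then suffices to treat radial
$\rho',\tau'$ whose potentials are uniformly close to the bounded continuous
potentials of $\rho,\tau$.

Since $q\ge0$ and $q\not\equiv0$, we have $w(0)>0$, so $T\tau(0)>T\rho(0)$. Let
$R\le\infty$ be the radius of $T\tau$. We claim that $q>0$ on $(0,R]$. For
$R=\infty$, this holds because $q$ is nondecreasing. If $R<\infty$ and $q(r_0)=0$ with
$0<r_0\le R$, then $q$ has decreased before $r_0$. Hence $w(r_0)<0$ and
$u_\rho(r_0)>u_\tau(r_0)\ge0$. This gives $q'(r_0)<0$, contradicting $q\geq0$. The
claim implies the last assertion of (ii).

The densities $T\rho',T\tau'$ are uniformly close to $T\rho,T\tau$. So
$m_{T\rho'}\le m_{T\tau'}$ near $0$, and on any given compact interval where $q>0$. If
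$R<\infty$, choose this interval to end slightly beyond $R$; from there on
$m_{T\tau'}=M$. If $R=\infty$, then $n_0>3$, and $g(M/r)$ is an integrable majorant at
infinity. The enclosed masses are then uniformly close, and we use $q(\infty)>0$.
\end{proof}

We also note an elementary comparison. If $\tau$ is radial and nonincreasing, has
mass $M$ and vanishes outside $B_r$, then
\begin{equation}\label{dom}
\rho\preceq\tau\quad\text{for every radial }\rho\in\X\text{ with }\rho\le M/|B_r| .
\end{equation}

\section{Neighbors and the boundary of the basin}

Closures and boundaries are taken in $\X$. Since $S^{-1}\B=\B$ and $S$ is
continuous, $\overline\B$ is invariant under $S$. Lemma \ref{order}(i) and
\eqref{radial} show that a radial density lying between two radial elements of $\B$
belongs to $\B$. Lemma \ref{order}(ii) shows that, for $\bar\rho\in\St$,
\begin{equation}\label{beyond}
\rho_\mu\prec\bar\rho\prec\tau\ \text{ or }\ \tau\prec\bar\rho\prec\rho_\mu
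\quad\Longrightarrow\quad\tau\notin\overline\B .
\end{equation}

\begin{lemma}\label{basin}
The set $\B$ is open, and $S(\partial\B)\subset\partial\B$. For
$\rho\in\overline\B$ and $\ep>0$, there is a path in $\X$ from $\rho$ to $\rho_\mu$ on
which $U<U(\rho)+\ep$. It is radial if $\rho$ is. Consequently,
\begin{equation}\label{gap}
U(\rho)-U(\rho_\mu)\ge c\min\{\dist(\rho,\Or)^2,\delta_0^2\},\qquad\rho\in\overline\B .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{map}(iii), an element of $\St$ near $\rho_\mu$ has center density near
$\mu$. It therefore has finite radius and mass $M$. As $M'(\mu)\ne0$, some closed
ball about $\rho_\mu$, of radius $\delta\le\delta_0$, contains no other point of
$\St\cup\{0\}$. If $\rho$ is close enough to $\rho_\mu$, then $S\rho$ is inside this
ball and $U(S\rho)<U(\rho_\mu)+c\delta^2$. By Lemma \ref{map}(i) and \eqref{loc2}, the
broken line through $S\rho,S^2\rho,\dots$ never meets the boundary of the ball. So
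$S^n\rho\to\rho_\mu$ by Lemma \ref{map}(iv). Hence $\B$ is open, and its boundary is
invariant.

To construct the path we use polarization. For $H=\{x\cdot\mathbf n<t\}$ with
$t\ge0$, let $f^H$ be the maximum of $f$ and its reflection in $\partial H$ on $H$,
and their minimum elsewhere. Polarization preserves the distribution of $f$, is a
contraction in $L^{6/5}$, and does not decrease $D$. Finite compositions of
polarizations approximate $f^*$ in $L^{6/5}$; see \cite{BS,VS}. By density of $C_c$,
the map $t\mapsto f^H$ is continuous in $L^{6/5}$ and tends to $f$ as $t\to\infty$.
Thus $f$ is joined to $f^H$ within $\{U\le U(f)\}$.

Now follow the segment from $\rho$ to $T\rho$, and then polarize until the density
is close to $S\rho$. For radial $\rho$ no polarization is needed. Take a short
segment to $S\rho'$, where $\rho'\in\B$ is close to $\rho$. Follow the broken line to
$S^n\rho'$ with $n$ large, and end with a short segment to $\rho_\mu$. The energy
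bound follows from \eqref{seg} and Lemma \ref{map}(i),(ii).

If $\dist(\rho,\Or)\le\delta_0$, then \eqref{gap} follows from \eqref{loc2}. Otherwise
apply \eqref{loc2} at a point of the path at distance $\delta_0$ from $\Or$, and let
$\ep\to0$.
\end{proof}

Let $\X^+$ and $\X^-$ be the sets of radial $\rho\in\X$ with $\rho\succeq\rho_\mu$ and
$\rho\preceq\rho_\mu$, respectively. The next lemma replaces a Palais-Smale
condition. It includes the critical exponents $\gamma_i=4/3$.

\begin{lemma}\label{dich}
{\rm(i)} If $\X^+\not\subset\B$, then $D$ is bounded on
$\overline\B\cap\{U\le E\}$ for every $E\in\R$.

{\rm(ii)} If $\X^-\not\subset\B$, then $\inf_\B D>0$.
\end{lemma}

\begin{proof}
(i) Suppose that $\rho_n\in\overline\B$, $U(\rho_n)\le E$ and $A_n=D(\rho_n)\to\infty$.
By \eqref{dec} and \eqref{gap}, $D(T\rho_n-\rho_n)$ is bounded. In particular
$D(S\rho_n)\to\infty$. Replacing $\rho_n$ by $S\rho_n'$, with $\rho_n'\in\B$ close to
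$\rho_n$, and $E$ by $E+1$, we may assume that $\rho_n$ is radial and in $\B$. For
$\tau_n=T\rho_n$ we then have
\[
\int\phi_{\rho_n}\tau_n=2A_n+O(A_n^{1/2}),\qquad
\int\Phi(\tau_n)=U(\tau_n)+D(\tau_n)\le A_n+O(A_n^{1/2}).
\]
Fix $\gamma\in(\gamma_1,2)$, so that $s\Phi'(s)\le\gamma\Phi(s)+Cs$. With
$\lambda_n=\lambda[\phi_{\rho_n}]$,
\[
\lambda_nM=\int\phi_{\rho_n}\tau_n-\int\tau_n\Phi'(\tau_n)
\ge(2-\gamma)A_n-O(A_n^{1/2})\longrightarrow\infty .
\]
So $\tau_n\in\B$ has mass $M$ and, by \eqref{radial}, radius at most
$M/\lambda_n\to0$. By \eqref{dom}, each bounded element of $\X^+$ lies between
$\rho_\mu$ and some $\tau_n$, and hence in $\B$. Every element of $\X^+$ has a bounded
iterate, so $\X^+\subset\B$.

(ii) Suppose that $\inf_\B D=0$. By Lemma \ref{map}(iii), there are radial
$\tau_n\in\B$ with $\|\tau_n\|_{L^\infty}\to0$. For uniformly small radial $\tau\in\X$,
\[
\|T\tau\|_{L^\infty}\le g(\|\phi_\tau\|_{L^\infty})\le C\|\tau\|_{L^\infty}^{n_0/3}.
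\]
If $n_0>3$, the orbit of $\tau_n$ would tend to zero for large $n$. So $n_0\le3$. For
$\rho\in\X^-$, the density $T\rho$ then has mass $M$ and compact support. By
\eqref{dom}, $\tau_n\preceq T\rho\preceq\rho_\mu$ for large $n$, and $\rho\in\B$.
\end{proof}

\begin{proposition}\label{pass}
We have $\inf_{\partial\B}U=E_*>U(\rho_\mu)$ and $\W=\B\cap\{U<E_*\}$. If
$E_*<\infty$, there is a neighbor of energy $E_*$, and every such neighbor belongs
to $\overline\W$.
\end{proposition}

\begin{proof}
\emph{Step 1. Neighbors lie in $\partial\B$.} Let $\bar\rho$ be a neighbor, and let
$\mathcal I$ be the set of radial densities between $\rho_\mu$ and $\bar\rho$. It is
convex, closed, invariant, bounded, and bounded away from zero. The relative
boundary of $\B\cap\mathcal I$ in $\mathcal I$ is therefore nonempty, closed and
invariant. By Lemma \ref{map}(iv) it contains a fixed point, which can only be
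$\bar\rho$. Thus $\bar\rho\in\overline{\B\cap\mathcal I}\setminus\B$, and
$\inf_{\partial\B}U\le E_*$.

\emph{Step 2. Reduction to comparable densities.} Let $\tau\in\partial\B$ and
$\ep>0$. Lemma \ref{basin} gives a radial path $\tau_s$, $0\le s\le1$, from $\rho_\mu$
to $S\tau\in\partial\B$ on which $U<U(\tau)+\ep$. Define $\tau_s^\pm\in\X^\pm$ by
\[
m_{\tau_s^+}=\max\{m_{\tau_s},m_{\rho_\mu}\},\qquad
m_{\tau_s^-}=\min\{m_{\tau_s},m_{\rho_\mu}\}.
\]
These paths are continuous by \eqref{radial}. At almost every point,
$(\tau_s^+,\tau_s^-)$ is a permutation of $(\tau_s,\rho_\mu)$, and the same holds for
the enclosed masses. Hence
\begin{equation}\label{modular}
U(\tau_s^+)+U(\tau_s^-)=U(\tau_s)+U(\rho_\mu).
\end{equation}
Since $\tau_1^-\preceq S\tau\preceq\tau_1^+$ and $S\tau\notin\B$, one of the two paths
leaves $\B$. At the first such $s$, one of $\tau_s^\pm$ is in $\partial\B$. The other
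is in $\overline\B$, so its energy is at least $U(\rho_\mu)$. By \eqref{modular}, we
have found $\tau'\in\partial\B\cap\X^\pm$, for one choice of sign, with
$U(\tau')<U(\tau)+\ep$.

\emph{Step 3. Descent to a neighbor.} Each set
$\partial\B\cap\X^\pm\cap\{U\le E\}$ is closed and invariant. It is bounded and
bounded away from zero, by Lemma \ref{dich} and the monotonicity of $D$ for
$\preceq$. Its fixed points are neighbors by \eqref{beyond}, and they form a compact
set by Lemma \ref{map}(ii). Applying Lemma \ref{map}(iv) to $\tau'$ gives a neighbor
of energy less than $U(\tau)+\ep$. Thus $\inf_{\partial\B}U=E_*$. If $E_*<\infty$,
compactness shows that it is attained at a neighbor, and \eqref{gap} gives
$E_*>U(\rho_\mu)$.

The set $\B\cap\{U<E_*\}$ is now relatively open and closed in $\{U<E_*\}$. It is
path connected by Lemma \ref{basin}, so it equals $\W$.

\emph{Step 4. Approach from the well.} Let $U(\bar\rho)=E_*$ in Step 1, and take
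$\tau_n\in\B\cap\mathcal I$ with $\tau_n\to\bar\rho$. For small $\delta$, consider the
first iterate of $\tau_n$ at distance greater than $\delta$ from $\bar\rho$. A
subsequence of these iterates converges to some $\tau\in\overline\B\cap\mathcal I$, and
$U(\tau)\le\lim U(T\tau_n)=E_*$. We have $\|\tau-\bar\rho\|\ge\delta$, while
$\tau\to\bar\rho$ as $\delta\to0$ by continuity of $T$. So $\tau$ is not fixed, and
$U(T\tau)<E_*$ by \eqref{dec}. Hence $T\tau\in\W$, and $T\tau\to\bar\rho$ as $\delta\to0$.
\end{proof}

\section{Nonlinear orbital stability below the threshold}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertions are in Proposition \ref{pass}. By Lemma \ref{time}, $\rho(t)$
is a continuous curve in $\X\cap\{U<E_*\}$, so it stays in $\W$. For \eqref{est} it
suffices to prove
\begin{equation}\label{static}
d_\Or(\rho,v)\le C\big(\K+U(\rho)-U(\rho_\mu)\big),\qquad\rho\in\W .
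\end{equation}

Suppose that $\dist(\rho,\Or)\le\delta_0$, and translate so that $\rho_\mu$ is a
nearest point. The last term of $d$ in \eqref{dist} is at most
$D(\rho)+D(\rho_\mu)\le C$. By Lemma \ref{blow}(i), it is therefore at most
$Ce(\rho)$. So \eqref{static} follows from \eqref{loc2}.

Suppose next that $\dist(\rho,\Or)>\delta_0$. Then
$U(\rho)-U(\rho_\mu)\ge c\delta_0^2$ by \eqref{gap}, which proves \eqref{static} for
$\min\{d_\Or,1\}$. Since $u_\mu$ is bounded,
$d_\Or\le\K+C(1+\int\Phi(\rho)+D(\rho))$. It remains to show, outside the exceptional
case, that
\begin{equation}\label{Dbound}
D(\rho)\le C\big(1+U(\rho)-U(\rho_\mu)\big),\qquad\rho\in\W .
\end{equation}

If $\gamma_1>4/3$, or if $\gamma_1=4/3$ and $M<M_{\rm Ch}$, then for some $\theta<1$
\[
D(\rho)\le C_*M^{2/3}\int\rho^{4/3}dx\le\theta\int\Phi(\rho)\,dx+C\qquad\text{on }\X,
\]
and \eqref{Dbound} follows. If $\gamma_1<4/3$, or if $\gamma_1=4/3$ and
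$M>M_{\rm Ch}$, there is a bounded, compactly supported, radial nonincreasing $\tau$
of mass $M$ such that $U(\ell^3\tau(\ell\,\cdot))\to-\infty$ as $\ell\to\infty$. In the
latter case one takes a near optimizer for $C_*$. By \eqref{dom} and \eqref{gap},
these densities lie in $\X^+\setminus\B$ for large $\ell$. As $\X$ is connected,
$\partial\B\ne\emptyset$ and $E_*<\infty$. Lemma \ref{dich}(i) then bounds $D$ on $\W$.

Finally, let $(\rho,v)$ have mass $M$ and, after a translation, distance
$d<\delta_*$ from $(\rho_\mu,0)$. By \eqref{rel} and the convexity of $e$,
\[
\K+U(\rho_\mu+s(\rho-\rho_\mu))-U(\rho_\mu)\le\K+s\,e(\rho)\le d,\qquad0\le s\le1 .
\]
This gives \eqref{data} and the last assertion.
\end{proof}

\begin{remark}
A small excess of mass is also allowed. By \eqref{rel}, the quantity
$\K+e(\rho)-D(\rho-\rho_\mu)$ is translation invariant and is bounded for a.e.\ $t$
by its initial value. Lemma \ref{time} and \eqref{loc1} then give
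$d_\Or(t)\le C(d_\Or(0)+|\int\rho(0)-M|^2)$ for a.e.\ $t$, provided the right side is
small. This recovers Theorem B.
\end{remark}

\section{Escape from the well above the threshold}

In this section $\bar\rho$ is a neighbor with $U(\bar\rho)=E_*$. We put $\iota=-1$ if
$\rho_\mu\prec\bar\rho$, and $\iota=1$ otherwise. A radial displacement of sign
$\iota$ thus moves $\bar\rho$ away from $\rho_\mu$ in the order.

In Lemmas \ref{mode}--\ref{near} we assume that $\bar\rho$ is linearly unstable. The
symbols $R,k,e,L,Z$ refer to $\bar\rho$, and $Q(\sigma)=\langle L\sigma,\sigma\rangle$.
We call $\sigma\in Z$ \emph{negative} if $Q(\sigma)<0$.

\begin{lemma}\label{mode}
There are $\omega>0$ and a radial $\psi\in C_c^{1,1}(\R^3)$, with $\iota\psi'\ge0$ on
$[0,R]$, such that $\sigma_0=-\dv(\bar\rho\nabla\psi)\in Z$ and, with
$a(\sigma)=\int\sigma\psi\,dx$,
\[
a(\sigma_0)=1,\qquad\langle L\sigma_0,\sigma\rangle=-\omega^2a(\sigma)\quad(\sigma\in Z).
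\]
\end{lemma}

\begin{proof}
For radial $\sigma\in Z$ let $q=m_\sigma$. We minimize
\[
Q(\sigma)=\int_0^R\Big(\frac{q'^2}{4\pi r^2k}-\frac{q^2}{r^2}\Big)dr
\qquad\text{subject to}\qquad\int_0^R\frac{q^2}{4\pi r^2\bar\rho}\,dr=1 .
\]
Since $q(0)=q(R)=0$, $\bar\rho'=k\bar u'$ and $\bar u'(R)<0$, the Cauchy-Schwarz
inequality gives $q^2\le Cr^3\bar\rho\int\sigma^2/k$. By dominated convergence, the
constraint and the second term of $Q$ are weakly continuous. That term is bounded
under the constraint. So there is a minimizer $\sigma_0$, with value $-\omega^2<0$.
We may replace its $q$ by $-\iota|q|$. The functions $w=\sigma_0/k$ and
$\xi_0=-q/(4\pi r^2\bar\rho)$ satisfy
\[
q'=4\pi r^2kw,\qquad w'+q/r^2=-\omega^2\xi_0 .
\]
The second equation says that $(w-\phi_{\sigma_0})'=-\omega^2\xi_0$. The lemma follows
with $\psi'=\xi_0$ on $[0,R]$, once we show that $\xi_0$ defines a Lipschitz vector
field.

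Near $0$ we have $|w'|\le Cr^{-1/2}$, so $w$ is bounded and $\xi_0=O(r)$. Near $R$ put
$h=R-r$. Then $\bar\rho\asymp h^{n_0}$, $k\asymp h^{n_0-1}$, and the bound on $q$ gives
$|w|\le Ch^{-n_0/2}$. If $|w|\le Ch^{-\alpha}$ with $0\le\alpha<n_0$, the two
equations give $|q|\le Ch^{n_0-\alpha}$ and $|w'|\le Ch^{-\alpha}$. So $\alpha$ can be
replaced by $\max\{\alpha-\frac12,0\}$. After finitely many steps, $w$ is Lipschitz.
Integrating by parts in
\[
q(r)=-\int_r^R\frac{4\pi s^2w}{\bar u'}\,\bar\rho'\,ds
\]
now yields $w+\bar u'\xi_0=O(h)$. Hence
$\xi_0'+2\xi_0/r=-(k/\bar\rho)(w+\bar u'\xi_0)$ is bounded on $(0,R)$.
\end{proof}

Let $Z_0$ be the dense subspace of bounded $\sigma\in Z$ with compact support in
$\{0<|x|<R\}$. Uniformly on segments in $Z_0$, Taylor's formula gives
\begin{equation}\label{taylor}
U(\bar\rho+\ep\sigma)=E_*+\tfrac12\ep^2Q(\sigma)+o(\ep^2).
\end{equation}

\begin{lemma}\label{cone}
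We have $Q(\sigma)\ge-\omega^2a(\sigma)^2$ on $Z$, so $Q$ has negative index one. If
$\sigma\in Z_0$ is negative and $a(\sigma)>0$, then $\bar\rho-\ep\sigma\in\W$ and
$\bar\rho+\ep\sigma\notin\W$ for small $\ep>0$.
\end{lemma}

\begin{proof}
Take a negative radial element of $Z_0$, and replace its enclosed mass $q$ by
$-\iota|q|$. This gives a negative $\sigma_1\in Z_0$ with $a(\sigma_1)\ge0$. By
\eqref{beyond}, $\bar\rho+\ep\sigma_1\notin\W$. By Lemma \ref{order}(ii),
$\bar\rho-\ep\sigma_1$ lies between $\rho_\mu$ and $\bar\rho$ for small $\ep$. Its
energy is below $E_*$, so its orbit can only converge to $\rho_\mu$. Thus it lies in
$\W$.

If $\sigma,\sigma'\in Z_0$ are negative and $\langle L\sigma,\sigma'\rangle\le0$, the
whole segment between them is negative. By \eqref{taylor}, $\bar\rho+\ep\sigma$ and
$\bar\rho+\ep\sigma'$ then lie in one component of $\{U<E_*\}$. Hence no negative
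element of $Z_0$ is $L$-orthogonal to $\sigma_1$, since it would link $\sigma_1$ to
$-\sigma_1$. It follows that $Q$ is negative definite on no plane in $Z_0$, and by
density on no plane in $Z$. So two negative vectors are never $L$-orthogonal, and
$Q\ge0$ on $\{a=0\}$. The inequality follows from
$Q(\sigma)=-\omega^2a(\sigma)^2+Q(\sigma-a(\sigma)\sigma_0)$.

If $\sigma$ is negative and $a(\sigma)>0$, the segment from $\sigma$ to $\sigma_0$ is
negative. The pairing with $L\sigma_1$ does not vanish on it, and equals
$-\omega^2a(\sigma_1)\le0$ at $\sigma_0$. So $\langle L\sigma_1,\sigma\rangle<0$, and
$\bar\rho\pm\ep\sigma$ lies in the component of $\bar\rho\pm\ep\sigma_1$.
\end{proof}

On the linear space $\{\sigma\in Z:a(\sigma)=Q(\sigma)=0\}$, the compact form $2D$
equals the square of the norm of $Z$. This space is therefore finite-dimensional.
Choose finitely many $\zeta_j\in C_c^\infty$ such that
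$b(\sigma)=(\int\sigma\zeta_j\,dx)_j$ is injective on it. The pressure and
gravitational forces, tested with $\nabla\psi$, give
\[
F(\rho)=\int P(\rho)\Delta\psi\,dx+\frac1{4\pi}\int\Big(\nabla\phi_\rho\otimes
\nabla\phi_\rho-\frac12|\nabla\phi_\rho|^2I\Big):\nabla^2\psi\,dx .
\]

\begin{lemma}\label{near}
There is $C_0$ such that the following holds for each $\theta>0$, whenever
$\rho\in\X$ has mass $M$ and $e=e(\rho)$ is small enough depending on $\theta$. With
$a=a(\rho-\bar\rho)$ and $b=b(\rho-\bar\rho)$,
\begin{gather}
e\le C_0\big(U(\rho)-E_*\big)+C_0^2(a^2+|b|^2),\label{n1}\\
U(\rho)-E_*\ge-\tfrac12\omega^2a^2-\theta e,\label{n2}\\
|F(\rho)-\omega^2a|\le\theta\sqrt e .\label{n3}
\end{gather}
If moreover $a>0$ and $U(\rho)\le E_*-\theta e$, then $\rho\notin\W$.
\end{lemma}

\begin{proof}
For each assertion, suppose that there are counterexamples $\rho_n$ with
$\ep_n^2=e(\rho_n)\to0$. Take $\sigma_n\to\sigma\in Z$ from Lemma \ref{blow}. By
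\eqref{rel},
\[
\lim\ep_n^{-2}\big(U(\rho_n)-E_*\big)=1-D(\sigma)\ge\tfrac12Q(\sigma).
\]
Together with Lemma \ref{cone}, this proves \eqref{n2}. If \eqref{n1} fails with
$C_0=n$, then $a(\sigma)=0$, $b(\sigma)=0$, and the limit above is nonpositive. Hence
$Q(\sigma)=0$ and $\sigma=0$. But then the limit is $1$.

For \eqref{n3}, note that $P'$ is continuous on $[0,\infty)$ and $P\asymp\Phi$. For
every $\theta'>0$, all $s\ge0$ and $0\le\bar s\le\max\bar\rho$, it follows that
\[
|P(s)-P(\bar s)-P'(\bar s)(s-\bar s)|\le\theta'|s-\bar s|
+C_{\theta'}\big(\Phi(s)-\Phi(\bar s)-\Phi'(\bar s)(s-\bar s)\big).
\]
Thus $(P(\rho_n)-P(\bar\rho))/\ep_n\rightharpoonup P'(\bar\rho)\sigma$ in $L^1$. The
second term of $F$ is a bounded quadratic form for $\|\cdot\|$, and $F(\bar\rho)=0$.
Therefore
\begin{align*}
\frac{F(\rho_n)}{\ep_n}&\longrightarrow
\int\big(P'(\bar\rho)\sigma\Delta\psi+\sigma\nabla\bar u\cdot\nabla\psi
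+\bar\rho\nabla\phi_\sigma\cdot\nabla\psi\big)dx\\
&=\int\sigma\big(\phi_{\sigma_0}-\sigma_0/k\big)dx=\omega^2a(\sigma),
\end{align*}
which proves \eqref{n3}.

For the last assertion we have $Q(\sigma)\le-2\theta$ and $a(\sigma)\ge0$, so
$a(\sigma)>0$. Choose $\tilde\sigma\in Z_0$ with $a(\tilde\sigma)>0$,
$Q(\tilde\sigma)<-\theta$ and $D(\sigma-\tilde\sigma)<\theta$. By \eqref{seg} and
\eqref{taylor}, $U\le E_*-\theta\ep_n^2/4$ on the segment from $\rho_n$ to
$\bar\rho+\ep_n\tilde\sigma$ for large $n$. The latter density is not in $\W$, so
neither is $\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
With $\sigma_1$ as above, take
\[
\rho(0)=\bar\rho-\ep^2\sigma_1\in\W,\qquad v(0)=\ep\nabla\psi .
\]
Then $E(0)\le E_*+C\ep^2$, and we let $\ep$ be a small multiple of $\sqrt\eta$. Along
a weak solution, let $a,b$ be as in Lemma \ref{near} and
$p=\int\rho v\cdot\nabla\psi\,dx$. Lipschitz test functions are admissible by
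approximation. So $a,b,p$ have absolutely continuous representatives, and for a.e.\ $t$
\[
\dot a=p,\qquad|\dot p-F(\rho)|\le C\K,\qquad|\dot b|+|p|\le C\sqrt\K .
\]
Put $z=p+\omega a$ and $y=p-\omega a$. Initially, $z$ and $y$ equal $\ep(1+o(1))$, and
$b=O(\ep^2)$. Consider the maximal time interval on which
\begin{equation}\label{boot}
\ep/2\le z\le z_0,\qquad|y|\le2z,\qquad|b|\le Az,\qquad\|\rho-\bar\rho\|\le\delta .
\end{equation}
The constants will be chosen in the order $A,\theta,\delta,z_0$, independently of
$\ep$.

By \eqref{rel}, $e\le C\ep^2+\delta^2$, so Lemma \ref{near} applies. From \eqref{n1} we
get $e\le C(1+A^2)z^2$. If $\theta(1+A^2)\le1$, then \eqref{n2} gives
\[
\K\le E(0)-U(\rho)\le C\ep^2+\tfrac12\omega^2a^2+\theta e\le C_1z^2 .
\]
Hence $|\dot b|\le C_2z$, with $C_1,C_2$ independent of $A$. Fix $A=1+2C_2/\omega$. For
small $\theta$ and $z_0$, \eqref{n3} gives $|\dot p-\omega^2a|\le\omega z/10$. Thus
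\[
\dot z\ge\tfrac9{10}\omega z,\qquad|y|\le|y(0)|+\tfrac19z,\qquad
|b|\le|b(0)|+\frac{10C_2}{9\omega}z .
\]
Also $\|\rho-\bar\rho\|\le C\sqrt e<\delta$ if $z_0$ is small. The interval
\eqref{boot} can therefore end only with $z=z_0$, and it does so before time
$C|\log\eta|$.

While $z_0/2\le z\le z_0$, we have $|y|\le z/2$ for small $\ep$. So $a>0$ and
$p\ge z/4$. At almost all of these times,
\[
U(\rho)\le E(0)-\K\le E_*-cz^2\le E_*-c'e ,
\]
where $c,c'>0$ do not depend on $\theta,\delta,z_0$. We may assume $\theta\le c'$. Then
$\rho(t)\notin\W$ by Lemma \ref{near}, and $U(\rho(t))\le E_*-\kappa$ with
$\kappa=cz_0^2/4$. If some $\tau\in\W$ had $D(\tau-\rho(t))\le\kappa$, then \eqref{seg}
would join it to $\rho(t)$ within $\{U<E_*\}$. So $\dist(\rho(t),\W)\ge\sqrt\kappa$.
\end{proof}

For part (i) we use the oscillatory lemma of De Lellis and Sz\'ekelyhidi \cite{DS},
in the form with variable coefficients given by Donatelli, Feireisl and Marcati.

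\begin{lemma}[\cite{DFM}]\label{osc}
Let $\Omega\subset\R\times\R^3$ be an open cube. Let the scalars $\rho>0$ and $f$, the
vector field $h$ and the symmetric trace-free matrix field $H$ be continuous on
$\overline\Omega$, with
\begin{equation}\label{sub}
h\otimes h/\rho-H<\tfrac23fI .
\end{equation}
Then there are $w_n,W_n\in C_c^\infty(\Omega)$, with $W_n$ symmetric and trace-free,
such that $\dv w_n=0$, $\partial_tw_n+\dv W_n=0$, the pair $(h+w_n,H+W_n)$ satisfies
\eqref{sub}, $w_n\rightharpoonup0$ in $L^2$, and
\[
\liminf\int_\Omega\frac{|w_n|^2}\rho\ge c\int_\Omega\Big(f-\frac{|h|^2}{2\rho}\Big)^2 .
\]
The constant $c>0$ does not depend on $h,H$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Here $\bar\rho$ may be degenerate or have infinite radius.

\emph{Step 1. A deformation.} Let $\xi(r)x/r$ be a smooth vector field with bounded
derivative and $\xi\asymp r/(1+r^2)$. For small $s$ put $X(r)=r+s\xi(r)$, with Jacobian
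$J=(1+s\xi')(1+s\xi/r)^2$. Let $\rho^s$ be the push-forward of a radial density $\rho$
under $X$. By \eqref{beyond}, $\bar\rho^{\,\iota s}\notin\overline\B$ for small $s>0$.

If $\bar\rho$ is linearly unstable, we choose $\xi$ more carefully. The function
\[
s\longmapsto U(\bar\rho^s)=\int\big(J\Phi(\bar\rho/J)-\bar\rho\,m_{\bar\rho}/X\big)dx
\]
is $C^2$. Integration by parts with the equilibrium equation shows that its first
derivative at $0$ vanishes, and that its second derivative is
\[
\int\bar\rho\Big(P'(\bar\rho)(\xi'+2\xi/r)^2-\frac{4m_{\bar\rho}\xi^2}{r^3}\Big)dx
=Q\big(\dv(\bar\rho\,\xi x/r)\big).
\]
We take $\xi x/r$ close to $\iota\nabla\psi$ in $H^1(B_R)$. Then $U(\bar\rho^s)<E_*$ for
small $s\ne0$.

\emph{Step 2. A motion with excess pressure.} Let $s_1=\theta\eta$, where $\theta$ is a
small constant. By Proposition \ref{pass} and Lemma \ref{map}, there are radial
$\tau\in\W$ and $\rho_1=T\tau\in\W$, both as close to $\bar\rho$ as we wish in
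$L^\infty$ and for $\|\cdot\|$. We choose them so that
\[
|U(\rho_1)-E_*|\le s_1,\qquad|m_\tau-m_{\rho_1}|\le s_1r^2\xi,\qquad
\rho_1^{\iota s_1}\notin\overline\B ,
\]
and, in the unstable case, $U(\rho_1^{\iota s_1})<E_*$. The constants below do not
depend on $\eta$, $\theta$ or this choice.

For $s(t)\in C^2$ with $|s|\le s_1$, let $\rho=\rho_1^{s(t)}$. Let $\bar v$ be the radial
velocity equal to $\dot s\xi(r)$ at radius $X(r)$. Then $(\rho,\bar v)$ solves
\eqref{EP} with $P(\rho)$ replaced by $P(\rho)+\Pi$, where $\Pi=\ddot s\,\Pi_1+\Pi_0$
and, at radius $X(r)$,
\[
\Pi_1=\int_r^\infty\rho_1\xi\,\frac{y^2}{X(y)^2}\,dy,\qquad
\Pi_0=\int_r^\infty\rho_1m_{\rho_1}\frac{y^2}{X(y)^4}\,dy-P(\rho_1/J).
\]
Since $\rho_1=T\tau$, we have $P(\rho_1(r))=\int_r^\infty\rho_1m_\tau y^{-2}dy$. Also
$m_\tau+m_{\rho_1}\le Cy^2\xi$, and $X/y$ and $J$ equal $1+O(s_1)$. Hence
$|\Pi_0|\le Cs_1\Pi_1$. Moreover $|U(\rho_1^s)-E_*|\le Cs_1$, and both
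$I_1=\int\rho_1\xi^2dx$ and $\int\Pi_1dx=\frac13\int\rho_1X\xi\,dx$ are comparable to $1$.

Using Peano's theorem, define $s(t)$ by the second order equation
\begin{equation}\label{ode}
\tfrac12I_1\dot s^2+U(\rho_1^s)+\frac32\int(\ddot s\,\Pi_1+\Pi_0)\,dx=E_*+\eta ,
\end{equation}
with $s(0)=0$, $\iota\dot s(0)>0$ and $\frac12I_1\dot s(0)^2=\eta/4$. Take $\theta$ small.
As long as $|s|\le s_1$ and $\eta/8\le\frac12I_1\dot s^2\le\eta/2$, we have
$c\eta\le\ddot s\le C\eta$, so $\dot s^2$ changes by at most $C\theta\eta^2$. Therefore $s$
reaches $\iota s_1$ at a finite time $t_1$. Until then
$\Pi\ge(c-C\theta)\eta\,\Pi_1>0$ on $\{\rho>0\}$, and $\Pi=0$ elsewhere.

\emph{Step 3. Convex integration.} Put
\[
f=\tfrac12\rho|\bar v|^2+\tfrac32\Pi,\qquad h_0=\rho\bar v,\qquad
H_0=\rho\big(\bar v\otimes\bar v-\tfrac13|\bar v|^2I\big).
\]
Then \eqref{sub} holds on the open set $\{\rho>0,\ 0<t<t_1\}$. Cover this set, up to
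a null set, by disjoint open cubes whose closures it contains.

In each cube apply Lemma \ref{osc} repeatedly, obtaining $(h_j,H_j)$. Choose each
increment $h_{j+1}-h_j$ so that it satisfies the lower bound with $c/2$, and so that
its scalar products with $h_0,\dots,h_j$ in $L^2_{1/\rho}$ have modulus at most
$2^{-j}$. By \eqref{sub}, the $h_j$ and $H_j$ are bounded. By the near orthogonality,
$h_j$ converges strongly to some $h$, and the lower bound forces $|h|^2=2\rho f$
a.e. For a weak limit $H$ of $H_j$ we have $h\otimes h/\rho-H\le\frac23fI$. The two
sides have equal traces, so they are equal.

Extend $h,H$ by zero to the vacuum. They are bounded, and summing over the cubes
gives
\[
\dv(h-h_0)=0,\qquad\partial_t(h-h_0)+\dv(H-H_0)=0,
\]
while $h\otimes h/\rho=\rho\bar v\otimes\bar v+\Pi I+H-H_0$. So $(\rho,h/\rho)$ solves
\eqref{EP}. By \eqref{ode}, its energy is $E_*+\eta$ for a.e.\ $t$. Take as initial
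time a Lebesgue point $t_0$ of $t\mapsto h(t)\in L^1_{\rm loc}$ at which this holds.
If $t_0$ is small, then $\rho(t_0)\in\W$, since $U(\rho_1^s)$ is continuous in $s$. The
final density is $\rho_1^{\iota s_1}$. If $\bar\rho$ has finite radius, then
$\lambda[\phi_\tau]>0$ and the mass is $M$.
\end{proof}

\section{The threshold and the mass-radius curve}

\begin{proof}[Proof of Theorem \ref{curve}]
\emph{Step 1. The chord angle is a Pr\"ufer angle.} For $\nu<\nu'$, put
$w=u_{\nu'}-u_\nu$ and $q=m_{\rho_{\nu'}}-m_{\rho_\nu}$. Then $w(0)>0$, $q(0)=0$ and
\[
w'=-q/r^2,\qquad q'=4\pi r^2\tilde kw,\qquad
\tilde k=\int_0^1g'(u_\nu+sw)\,ds\ge0 .
\]
Hence $(w,q)$ never vanishes. Its argument $\vartheta$ starts at $0$, is positive for
$r>0$, and satisfies
\[
\vartheta'=\frac{4\pi r^2\tilde kw^2+q^2/r^2}{w^2+q^2}\ge0 .
\]
Outside both stars, $q=M(\nu')-M(\nu)$ and $w=\lambda(\nu)-\lambda(\nu')+q/r$. So the
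chord is nonzero, and $\vartheta(\infty)$ is an argument of it which is continuous in
$(\nu,\nu')$. Dividing by $\nu'-\nu$ extends the construction continuously to
$\nu'=\nu$. In particular $(\lambda'(\nu),M'(\nu))\ne0$.

For $\nu=\nu'=\mu$, suppose that the linearized $q$ vanished at some
$r_0\in(0,R(\mu)]$. Then $\sigma=kw\chi_{B_{r_0}}$ would be a nonzero radial element of
$Z$, with $\sigma/k-\phi_\sigma$ constant on $B_{r_0}$. This gives
$\langle L\sigma,\sigma\rangle=0$, contrary to Theorem A. Thus $q>0$ on $(0,\infty]$, so
$M'(\mu)>0$ and $\vartheta(\infty)\in(0,\pi)$. It follows that
$\vartheta(\infty)=\Theta(\nu,\nu')$ for all $\nu<\nu'$.

\emph{Step 2. Proof of {\rm(i)}.} Since $q>0$ near $0$ and $\vartheta$ is monotone,
the two stars are comparable exactly when $\Theta\le\pi$. For equal masses $\Theta$ is
a positive multiple of $\pi$, which gives the criterion. Next,
\[
\frac d{d\nu}U(\rho_\nu)=\int\big(\Phi'(\rho_\nu)-\phi_{\rho_\nu}\big)
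\partial_\nu\rho_\nu\,dx=-\lambda(\nu)M'(\nu).
\]
Integrating by parts, $U(\rho_\nu)-U(\rho_\mu)=\mathcal A(\nu)$ when $M(\nu)=M(\mu)$.

Let $\rho_\nu$ be a minimizing neighbor with $M'(\nu)\ne0$. If $n^u(\nu)=0$, then by
Lemma \ref{basin} its own basin is open, which contradicts $\rho_\nu\in\partial\B$.
So it is linearly unstable, and $n^u(\nu)=1$ by Lemma \ref{cone}.

\emph{Step 3. Proof of {\rm(ii)}.} For $\mu<s<\mu_+$ we have $M(s)>M(\mu)$, so
$\Theta(\mu,s)\in(0,\pi)$. Hence $\Theta(\mu,\mu_+)=\pi$, and $\rho_{\mu_+}$ is a
neighbor. Let $\nu>\mu_+$ have the same mass, with $\Theta(\mu,\nu)=\pi$. Then
$R(\nu)<R(\mu)$. The hypothesis, and the fact that chords do not vanish, give
$R(\nu)<R(\mu_+)$. For $\mu<s<\mu_+$ we have $\Theta(s,\nu)\in(\pi,2\pi)$. Since
$\lambda(\mu_+)<\lambda(\nu)$, it follows that $\Theta(\mu_+,\nu)=\pi$. Thus
$\rho_\mu\prec\rho_{\mu_+}\prec\rho_\nu$, and $\rho_{\mu_+}$ is the only neighbor. The arc
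and its chord form a simple closed curve, so $\mathcal A(\mu_+)=\delta_*>0$ is the
enclosed area.

\emph{Step 4. Proof of {\rm(iii)}.} By Theorem A, $n^u(\mu)=0$ for $\mu<\mu_c$.
Clearly $\mu_+\downarrow\mu_c$ as $\mu\uparrow\mu_c$. We claim that $R(\nu)\to0$ as
$\nu\to\infty$. Indeed, $\ell^2=\Phi'(\nu)/(4\pi\nu)\to0$, and
$u_\nu(\ell r)/\Phi'(\nu)$ converges locally uniformly to the Lane-Emden function of
index $n_1<5$, which changes sign. So $R(\nu)=O(\ell)$.

If the hypothesis of (ii) failed along a sequence $\mu\uparrow\mu_c$, there would be
$\nu_n$ bounded away from $\mu_c$ with $(M,R)(\nu_n)\to(M,R)(\mu_c)$. By the claim,
$\nu_n$ is bounded. A limit point would give a vanishing chord, which is impossible.

Finally, $\lambda'(\mu_c)\ne0$ by Step 1. With $h^2=(M(\mu_c)-M(\mu))/\beta$,
\[
\mathcal A(\mu_+)\sim\lambda'(\mu_c)\int_{-h}^h\beta(h^2-s^2)\,ds
=\tfrac43\lambda'(\mu_c)\beta h^3 .
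\]
This is the stated formula, and $\lambda'(\mu_c)>0$ because $\delta_*>0$.
\end{proof}

\end{document}
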